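# Open Descendants without Spin or Vector Structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** The tachyon-free $U(32)$ descendant of the type-0B string is shown to be free of local and global anomalies on all oriented manifolds with $w_3=0$, spin or not, and for Chan-Paton bundles with or without vector structure. The proof rests on the evaluation of a Gauss sum over twisted K-theory. Every closed ten-manifold of this type carries bundles that solve all Ramond-Ramond tadpole conditions.

## Introduction

Among the open descendants of the ten-dimensional type-0B string, Sagnotti [1] identified a chiral class with no tachyon in the closed sector. Its gauge group is $U(n_1)\times U(n_2)$, and one Ramond-Ramond (RR) tadpole condition, $n_1-n_2=32$, removes all local anomalies. For $n_2=0$ the open sector is also free of tachyons, and one obtains the $U(32)$ model now known as type 0′B [2].

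Its global anomalies were studied much later. Basile, Debray, Delgado and Montero [3] imposed the Bianchi identities on $SU(32)$ bundles and found that the relevant bordism group is either $0$ or $\mathbb Z_2$. Hosseini, Tachikawa and Zhang [4], developing Freed's treatment of the type-I string [5], quantized the RR fields in K-theory and obtained the cancellation of local and global anomalies for $U(32)$.

Both works assume that spacetime is spin and that the Chan-Paton bundle is an ordinary vector bundle. However, bundles without vector structure are familiar from type-I vacua [6], and gauge fields can make up for the lack of a spin structure [7]. The global form of the gauge group has recently been determined for the orthogonal and symplectic type-0 descendants, with the unitary ones deferred to later work [8]. The purpose of this paper is to remove both assumptions for the models of ref. [1].

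In terms of $SO(8)$ characters, their Klein-bottle, annulus and Möbius amplitudes are

$$
\begin{aligned}
\mathcal K&=\tfrac12(-O_8+V_8+S_8-C_8),\\
\mathcal A&=(n_1\bar n_1+n_2\bar n_2)V_8+(n_1\bar n_2+n_2\bar n_1)O_8-(n_1n_2+\bar n_1\bar n_2)S_8-\tfrac12(n_1^2+n_2^2+\bar n_1^2+\bar n_2^2)C_8,\\
\mathcal M&=\tfrac12(n_1+\bar n_1-n_2-\bar n_2)\,C_8 .
\end{aligned}\tag{1}
$$

The closed sector has no fermions, and its RR fields are a scalar, a two-form and a self-dual four-form. If $E=E_1-E_2$ is the difference of the two Chan-Paton bundles, the massless Weyl fermions, counted with their chirality, take values in

$$
\lambda^2E=\Lambda^2E_1+\mathrm{Sym}^2E_2-E_1\otimes E_2 .\tag{2}
$$

The central element $i$ of the gauge group therefore acts as $(-1)^F$. The group that acts faithfully on the spectrum is

$$
G=\frac{Spin\times U(n_1)\times U(n_2)}{\mathbb Z_4},\qquad \mathbb Z_4=\langle(-1,i,i)\rangle .\tag{3}
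$$

A $G$-bundle determines a class $b\in H^2(\,\cdot\,;\mathbb Z_4)$, a discrete $B$-field, that reduces modulo two to $w_2$. I shall call such a lift a *$\mathbb Z_4$ structure*. It exists on an oriented manifold exactly when $w_3=Sq^1w_2$ vanishes, a condition weaker than the existence of a spin$^c$ structure.

I shall establish two results.

1. *On every closed oriented Riemannian eleven-manifold with a $G$-bundle, the anomaly phases of the fermions and of the RR fields multiply to one.*
2. *Every closed oriented ten-manifold with a $\mathbb Z_4$ structure carries one, and up to isomorphism only one, Chan-Paton bundle of rank 32 that solves all RR tadpole conditions, torsion included.*

Thus $w_3=0$, which is necessary to define the spectrum, is also sufficient for the cancellation of anomalies and RR tadpoles. The RR anomaly is defined throughout by an eleven-dimensional Chern-Simons theory, as in refs. [4, 9], and for a trivial twist the first result is that of ref. [4]. In that case the part of the anomaly that does not depend on $E$ is controlled by $\Omega^{Spin}_{11}=0$. Here the corresponding bordism group does not vanish, and the anomaly has to be computed.

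## Twisted Chan-Paton Bundles and the Ramond-Ramond Action

On a good cover of an oriented manifold $M$, lift the transition functions of the tangent bundle to $Spin$. Their products on triple overlaps are signs $w_{ijk}$. A $\mathbb Z_4$ structure is a cocycle $b_{ijk}$ of fourth roots of unity with $b_{ijk}^2=w_{ijk}$. A twisted bundle has unitary transition functions whose triple products are $b_{ijk}$.

Differences of twisted bundles form the twisted K-group $K_b(M)$ [10]. Since $b$ is locally constant, connections and Chern characters are defined as usual. The spinor bundle $S$ need not exist, but $S\otimes E\otimes E'$ and $S\otimes\lambda^2E$ always do, and they carry Dirac operators.

If $\rho_i$ are the Pontryagin roots of the curvature, let

$$
\hat A=\prod_i\frac{\rho_i/2}{\sinh(\rho_i/2)},\qquad L=\prod_i\frac{\rho_i}{\tanh\rho_i},\qquad \nu=32\prod_i\cosh\frac{\rho_i}{4}=32+p_1+\dots
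$$

The form $\nu\sqrt{\hat A}$ is the known RR coupling of the crosscap [11]. In degree twelve one has

$$
\hat A\,\mathrm{ch}\,\lambda^2E=\hat A\left[\tfrac12(\mathrm{ch}\,E)^2-\nu\,\mathrm{ch}\,E\right],\qquad \hat A\,\nu^2=\tfrac14L .\tag{4}
$$

To see this, let $\psi$ multiply $2k$-forms by $2^k$, so that $\mathrm{ch}\,\lambda^2E=\frac12[(\mathrm{ch}\,E)^2-\psi\,\mathrm{ch}\,E]$. In degree twelve $\hat A\,\psi\,\mathrm{ch}\,E=2^6(\psi^{-1}\hat A)\,\mathrm{ch}\,E$, and $\psi^{-1}\hat A=\hat A\nu/32$. This gives the first identity. The second follows from $\hat A\nu^2=2^{10}\psi^{-2}L$.

Together they turn the fermionic anomaly polynomial into $\frac12\hat A(\mathrm{ch}\,E-\nu)^2-\frac18L$. The first term is removed by the Green-Schwarz mechanism, and the second by the self-dual four-form.

The global version of this statement requires differential K-theory [10]. A class is a pair $x=(E,C)$, where $E$ is a virtual twisted bundle with connection and $C$ is an odd form. Its field strength is $R(x)=\mathrm{ch}\,E+dC$. One may add the same bundle to $E_1$ and $E_2$. Moreover, two pairs are identified if they are the ends of a pair on $M\times[0,1]$ whose field strength is pulled back from $M$.

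On a closed eleven-manifold $Y$, let $\xi(V)\in\mathbb R/\mathbb Z$ be the reduced eta invariant of the Dirac operator on $S\otimes V$. Its sign is fixed by the Atiyah-Patodi-Singer theorem [12] in the form $\xi(V)=\int_Z\hat A\,\mathrm{ch}\,V$ mod 1, for $Y=\partial Z$. Following the construction of refs. [4, 5], I define

$$
q(x)=\xi(\lambda^2E)+\int_Y\hat A\,C\left(\mathrm{ch}\,E-\nu+\tfrac12dC\right)\quad\text{mod }1 .\tag{5}
$$

If $x$ and the $\mathbb Z_4$ structure extend over $Z$, eq. (4) and Stokes' theorem give

$$
q(x)=\int_Z\hat A\left(\tfrac12R^2-\nu R\right)=\frac12\int_Z\hat A\,(R-\nu)^2-\frac18\int_ZL\quad\text{mod }1.\tag{6}
$$

Applied to a cylinder, eq. (6) shows that $q$ depends only on the class of $x$. Since $\lambda^2(E+E')=\lambda^2E+\lambda^2E'+E\otimes E'$, the function $q$ is quadratic, with bilinear form

$$
(x,x')=q(x+x')-q(x)-q(x')=\xi(E\otimes E')+\int_Y\hat A\,(C\,\mathrm{ch}\,E'+C'\,\mathrm{ch}\,E+C\,dC').\tag{7}
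$$

The flat classes, those with $R=0$, form the compact group $F(Y)=K_b^{-1}(Y;\mathbb R/\mathbb Z)$. Its identity component $F_0$ consists of the pairs $(0,C)$ with $C$ closed, and $F/F_0$ is the torsion subgroup $T$ of $K_b(Y)$. For flat $f$, the pairing $(x,f)$ depends only on the class of $x$ in $K_b(Y)$.

I shall use Poincaré-Lefschetz duality for twisted K-theory, combined with the universal coefficient theorem [13]. Since $b^2=w$, the twist is self-dual, and the statements are the following.

**(D1)** If $Z$ is a compact twelve-manifold with boundary $Y$, the index $\int_Z\hat A\,\mathrm{ch}\,x\,\mathrm{ch}\,x'$ is a perfect pairing between $K_b(Z,Y)$ and $K_b(Z)$, modulo torsion.

**(D2)** The pairing (7) makes $F(Y)$ the Pontryagin dual of $K_b(Y)$. If $Y=\partial Z$, a class in $K_b(Y)$ extends over $Z$ exactly when it pairs trivially with all flat classes that extend over $Z$.

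The last assertion follows from the exact sequence $K_b(Z)\to K_b(Y)\to K_b^1(Z,Y)$, whose last term is dual to $F(Z)$. That eta invariants compute the duality pairing is Lott's theorem [14]. The twist does not affect this fact, since only the Dirac operator on $S\otimes E\otimes E'$ enters. Indeed, for a flat class of order $k$, the spectral-flow formula of ref. [12] identifies (7) with $1/k$ times the mod $k$ index that defines the pairing, and classes of finite order are dense in $F(Y)$.

Let me write $e(t)=\exp(2\pi it)$, and regard $E$ as the pair $(E,0)$. The anomaly of the fermions is $e(q(E))$. The RR fields are the boundary modes of a bulk field $a$ with action $q(a)+(a,E)$, and their anomaly is the phase of

$$
\int Da\;e\big(q(a)+(a,E)\big)=e(-q(E))\int Dx\;e(q(x)),\qquad x=a+E .\tag{8}
$$

The total anomaly is therefore the phase $\Phi(Y)$ of the last integral. It no longer involves $E$, but it does depend on the $\mathbb Z_4$ structure.

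This integral is Gaussian, and is defined as in refs. [4, 9]. Its critical points satisfy $R(x)=\nu$, and their connected components are labelled by

$$
\mathcal C=\{s\in K_b(Y):\ \mathrm{ch}\,s=[\nu]\}.
$$

After a rescaling by $\sqrt{\hat A}$, the fluctuation action $\frac12\int C\,dC$ couples $p$-forms to $(10-p)$-forms. Only $p=5$ gives an asymmetric spectrum. Its asymmetry is the invariant $\eta(Y)$ of the signature theorem [12],

$$
\sigma(Z)=\int_ZL-\eta(Y).\tag{9}
$$

Each mode contributes a phase $e(\pm1/8)$, and thus

$$
\Phi(Y)=e\big(\eta(Y)/8\big)\,\mathcal G(Y),\qquad \mathcal G(Y)=|T|^{-1/2}\sum_{s\in\mathcal C}e(q(s)).\tag{10}
$$

The first result of the Introduction is then the identity

$$
\boxed{\ \mathcal G(Y)=e\big(-\eta(Y)/8\big)\ }\tag{11}
$$

for all closed Riemannian eleven-manifolds with a $\mathbb Z_4$ structure. The next two sections contain its proof.

## The Gauss Sum and the Signature

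Let me first check that $\mathcal G$ is well defined and has modulus one. On $F_0$ the function $q(0,C)=-\int\hat A\nu C$ is a character. It extends to a character of $F(Y)$, which by (D2) is the pairing with some class $-s$. Hence $\int\hat A(\mathrm{ch}\,s-\nu)C$ is an integer for all closed $C$, and by linearity it vanishes. Thus $\mathcal C$ is not empty, and is a coset of $T$.

For a critical point $x$ and a flat class $f$,

$$
q(x+f)=q(x)+q(f)+(x,f).\tag{12}
$$

The last two terms cancel if $f\in F_0$, so that $q$ descends to $\mathcal C$. Moreover,

$$
\Big|\sum_{s\in\mathcal C}e(q(s))\Big|^2=\sum_{[f]\in F/F_0}\ \sum_{s\in\mathcal C}e\big(q(f)+(s,f)\big).
$$

The inner sum vanishes unless $f$ annihilates $T$, which by (D2) means $f\in F_0$. The total is $|T|$, and therefore $|\mathcal G|=1$.

Suppose now that $Y=\partial Z$ and that the $\mathbb Z_4$ structure extends. The following argument adapts the one of Brumfiel and Morgan for ordinary cohomology [15].

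By eq. (6), $q$ vanishes on the compact group $F_Z$ of flat classes that extend over $Z$. Translations by $F_Z$ permute $\mathcal C$. Averaging over them, by eq. (12), multiplies each term of the Gauss sum by the mean of $e((s,f))$ over $F_Z$. According to (D2), this mean is one if $s$ extends over $Z$ and zero otherwise. Only the classes that extend contribute, and some do, since $\mathcal G\ne0$.

Let $V$ be the image of $H^{\rm even}(Z,Y;\mathbb R)$ in $H^{\rm even}(Z;\mathbb R)$, with the non-degenerate form $\langle r,r'\rangle=\int_Z\hat A\,rr'$. Multiplication by $\sqrt{\hat A}$ turns this into the intersection form. All degrees other than six pair hyperbolically, so that the signature is $\sigma(Z)$.

The Chern characters of $K_b(Z,Y)$ span an integral lattice $\Lambda\subset V$. By (D1), its dual is $\Lambda^*=V\cap\mathrm{ch}\,K_b(Z)$.

If $x\in K_b(Z)$ restricts to $s\in\mathcal C$, then $r=\mathrm{ch}\,x-[\nu]$ lies in $V$. One can choose $C$ so that $R=\nu$ near the boundary, and eq. (6) becomes

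$$
q(s)=\tfrac12\langle r,r\rangle-\tfrac18\int_ZL\quad\text{mod }1.\tag{13}
$$

As $x$ varies, $r$ fills a coset $r_0+\Lambda^*$. The class $s$ determines $r$ modulo $\Lambda$. The resulting map from the extendable classes onto $(r_0+\Lambda^*)/\Lambda$ is affine, so that all its fibres have the same size.

Shifting $r$ by $\ell\in\Lambda$ does not change $q(s)$, and eq. (13) implies

$$
\langle2r_0,\ell\rangle\equiv\langle\ell,\ell\rangle\pmod 2 .
$$

For any non-degenerate integral lattice and any $r_0$ with this property, van der Blij's formula [15, 16] states that

$$
\sum_{r\in(r_0+\Lambda^*)/\Lambda}e\big(\tfrac12\langle r,r\rangle\big)=|\Lambda^*/\Lambda|^{1/2}\,e(\sigma/8),
$$

where $\sigma$ is the signature. Thus $\mathcal G(Y)$ is a positive multiple of $e\big((\sigma(Z)-\int_ZL)/8\big)$. Since it has modulus one, eq. (9) gives $\Phi(Y)=1$.

This proves eq. (11) for all boundaries, with arbitrary metrics. Since $\Phi$ is multiplicative under disjoint unions, it is a character of the bordism group $\Omega^b_{11}$ of manifolds with a $\mathbb Z_4$ structure.

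## The Bordism Group and the Last Global Anomaly

Let $B$ be the classifying space for $\mathbb Z_4$ structures. The map $B\to BSO$ has fibre $K(\mathbb Z_2,2)$, and $\Omega^{SO}_{11}$ is a finite 2-group. The same is therefore true of $\Omega_{11}^b$, and I may localize all groups at two.

A spin$^c$ structure with determinant class $c$ defines a $\mathbb Z_4$ structure $b=c$ mod 4. In general, the obstruction to such an integral lift is the Bockstein $\tau\in H^3(\,\cdot\,;\mathbb Z)$ of $b$. This gives a fibration $BSpin^c\to B\to K(\mathbb Z,3)$, so that $\Omega^b_*$ is a twisted spin$^c$ bordism group in the sense of ref. [17]. Writing $\Omega_*=\Omega_*^{Spin^c}$, one has a spectral sequence of $\Omega_*$-modules

$$
E^2_{p,q}=H_p\big(K(\mathbb Z,3);\Omega_q\big)\ \Longrightarrow\ \Omega^b_{p+q}.\tag{14}
$$

The ring $\Omega_*\otimes\mathbb Q$ is polynomial. In the relevant range the odd groups vanish, and [18]

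$$
\Omega_0=\Omega_2=\mathbb Z,\qquad\Omega_4=\Omega_6=\mathbb Z^2,\qquad\Omega_8=\mathbb Z^4,\qquad\Omega_{10}=\mathbb Z^4\oplus\mathbb Z_2 .
$$

In the same range, $H^*(K(\mathbb Z,3);\mathbb Z_2)$ is polynomial on $t=\tau$ mod 2, $u=Sq^2t$ and $z=Sq^4u$ [19]. Here $Sq^1t=0$, $Sq^1u=t^2$ and $Sq^1z=u^2$. The non-zero reduced homology groups through degree twelve are accordingly

$$
H_3=\mathbb Z,\qquad H_5=H_8=H_9=H_{11}=H_{12}=\mathbb Z_2 ,
$$

with generators that I denote by $\gamma_p$.

Let $v$ be the generator of $\Omega_2$, namely $\mathbb{CP}^1$ with determinant of degree two. Let $y$ be $\mathbb{CP}^2$ with $c=h$, the hyperplane class. The index of the spin$^c$ Dirac operator, and the index of its twist by the determinant line, are ring homomorphisms. They take the values $(1,3)$ on $v$ and $(0,1)$ on $y$. Hence *$v^{k+2}$ and $v^ky$ are independent modulo two for every $k\ge0$.* In particular, these pairs form bases of $\Omega_4$ and $\Omega_6$, and $v^4$ and $v^2y$ span a direct summand of $\Omega_8$.

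Two differentials are fixed by low-dimensional examples. The class $v$ survives in $\Omega^b_2$, since $\int b=2$ mod 4. The class $2v$ is represented by a sphere with $b=0$, which bounds. Therefore $d_3\gamma_3=\pm2v$.

Next, the spin$^c$ structures on $\mathbb{CP}^2$ with $c=-3h$ and $c=h$ define the same $\mathbb Z_4$ structure. Their difference has $\sigma=0$ and $c^2=8$, so that it equals $v^2$ in $\Omega_4$. Thus $v^2$ must be killed, and since $d_3$ only kills $2v^2$, it is hit by $d_5\gamma_5$. The module structure then gives, for $m\in\Omega_*$,

$$
d_3(\gamma_3m)=\pm2vm,\qquad d_5(\gamma_5m)=v^2m\ \ \text{mod }2v\,\Omega_* .\tag{15}
$$

In total degree eleven there are four non-zero terms, which I consider in turn.

* The term $E_{3,8}$ does not survive. Multiplication by $2v$ is injective on $\Omega_8$, which has no torsion.

* The term $E_{5,6}$ does not survive. Its generators $\gamma_5v^3$ and $\gamma_5vy$ map to $v^5$ and $v^3y$, which are independent modulo two.

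* The term $E_{11,0}$ does not survive. It is detected by $t^2u=Sq^2Sq^1(tu)$, and on any closed eleven-manifold with a $\mathbb Z_4$ structure Wu's formula gives
$$\int t^2u=\int w_2\,Sq^1(tu)=\int w_3\,tu=0 .$$

* The term $E_{9,2}$ is generated by $\gamma_9v$. The only possible target of a differential on $\gamma_9$ is $E^9_{0,8}$, which by eq. (15) equals $\Omega_8/\langle v^4,v^2y\rangle$. This group has no torsion, so that $\gamma_9$ survives and is represented by a closed nine-manifold $W$.

It follows that *$\Omega^b_{11}$ is generated by $\mathbb{CP}^1\times W$.*

Although the proof does not need it, this class is not trivial. Only $d_3\gamma_{12}$ could remove it. Modulo two this differential is dual to $Sq^2Sq^1$, since the twist $2\tau$ drops out [20]. The class $\gamma_9$ is detected by $z$, and $Sq^2Sq^1z=t^4=Sq^1(t^2u)$ vanishes on integral cycles. Hence

$$
\Omega^b_{11}=\mathbb Z_2 .\tag{16}
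$$

It remains to evaluate $\Phi$ on $Y=\mathbb{CP}^1\times W$, where I choose a product metric with a round sphere. A reflection of the sphere is an orientation-reversing isometry, so that $\eta(Y)=0$.

The twisted line bundles on the sphere have half-odd degrees. Let $\mathcal L_\pm$ be those of degree $\pm\frac12$, with $\mathrm{ch}\,\mathcal L_\pm=1\pm\omega/2$ and $\int\omega=1$. By Bott periodicity, every class in $K_b(Y)$ is uniquely of the form $\mathcal L_+s_++\mathcal L_-s_-$, with $s_\pm\in K_b(W)$. Since $\nu$ is pulled back from $W$, this class lies in $\mathcal C$ exactly when both $s_+$ and $s_-$ lie in

$$
\mathcal C'=\{s\in K_b(W):\ \mathrm{ch}\,s=[\nu]/2\}.
$$

For each $s\in\mathcal C'$, fix a representative $(E_s,C_s)$ with field strength $\nu/2$. The critical points on $Y$ are then represented by

$$
E=\mathcal L_+E_{s_+}+\mathcal L_-E_{s_-},\qquad C=(1+\tfrac\omega2)\,C_{s_+}+(1-\tfrac\omega2)\,C_{s_-}.
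$$

At a critical point eq. (5) reduces to $q=\xi(\lambda^2E)-\frac12\int\hat A\,C\,dC$. Here

$$
\lambda^2E=\mathcal L_+^2\,\lambda^2E_{s_+}+\mathcal L_-^2\,\lambda^2E_{s_-}+\mathcal L_+\mathcal L_-\,E_{s_+}E_{s_-}.
$$

Modulo one, $\xi$ on a product is the index on the sphere times $\xi$ on $W$, and the three indices are $1$, $-1$ and $0$. The terms linear in $\omega$ in $C\,dC$ have the same coefficients. Therefore

$$
q=g(s_+)-g(s_-),\qquad g(s)=\xi_W(\lambda^2E_s)-\frac12\int_W\hat A\,C_s\,dC_s ,
$$

and the Gauss sum is a squared modulus:

$$
\mathcal G(Y)=|T|^{-1/2}\,\Big|\sum_{s\in\mathcal C'}e(g(s))\Big|^2 .\tag{17}
$$

Since $|\mathcal G|=1$, one has $\mathcal G=1$. Thus $\Phi$ is trivial on the generator, and eq. (11) is proved.

## The Tadpole Conditions and a Non-Spin Example

The cancellation would be of little use if the new backgrounds could not solve the tadpole conditions. Following refs. [4, 5, 21], these conditions equate the Chan-Paton class with the centre of the quadratic function. They arise as the Gauss law of the bulk theory on $X\times S^1$, with $X$ a closed ten-manifold.

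Both $K_b(X\times S^1)$ and $F(X\times S^1)$ split into classes pulled back from $X$ and classes that are trivial on $X\times\{0\}$. The pairing of (D2) vanishes on two classes of the first kind, since they extend over $X\times D^2$. It also vanishes on two classes of the second kind, since they can be supported on disjoint intervals.

The group $N$ of flat classes of the second kind is therefore dual to $K_b(X)$, and $q$ is a character of $N$. Hence there is a unique $\mu\in K_b(X)$ with

$$
q(f)=-(\mu,f)\qquad\text{for all }f\in N .
$$

The Gauss law demands that the action $q(f)+(f,E)$ vanish on $N$, that is

$$
[E]=\mu .\tag{18}
$$

Taking $f=(0,\alpha\,d\varphi)$, with $\alpha$ a closed even form on $X$ and $\varphi$ the coordinate on the circle, gives $\mathrm{ch}\,\mu=[\nu]$. The rank of $\mu$ is thus 32, as in ref. [1], while eq. (18) also contains the torsion conditions.

Write $\mu=E_1-E_2$. The twist cancels in $\mathrm{Hom}(E_2,E_1)$, so that the isometric embeddings of $E_2$ in $E_1$ form an ordinary fibre bundle. Its fibre $U(n_1)/U(32)$ is 64-connected. Over a ten-manifold a section therefore exists, and is unique up to homotopy. Its orthogonal complement is a twisted bundle of rank 32 in the class $\mu$. Two such bundles become isomorphic after a common summand is added, and the uniqueness of the embedding allows one to cancel that summand. This proves the second result of the Introduction.

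As an example, take $X=\mathbb{CP}^2\times T^6$ with $b=h$ mod 4. There is no torsion, and eq. (18) reduces to $\mathrm{ch}\,E=32+3h^2$. The twisted line bundles on $\mathbb{CP}^2$ have degrees in $\frac14+\mathbb Z$, and the condition is solved by

$$
E=24\,\mathcal O(\tfrac14)\oplus8\,\mathcal O(-\tfrac34).\tag{19}
$$

The Chan-Paton group is broken to $U(24)\times U(8)$. The Dirac index of $\mathcal O(k)$ is $k^2/2-1/8$, and the three summands of $\Lambda^2E$ have $k=\frac12,-\frac12,-\frac32$. The six-dimensional chiral spectrum thus consists of one Weyl fermion in the $\mathbf{28}$ of $U(8)$, together with one chiral two-form that descends from the four-form.

This spectrum provides an independent check. The irreducible $\mathrm{tr}\,F^4$ anomaly of the antisymmetric tensor of $U(n)$ is proportional to $n-8$, and vanishes. The coefficient of $p_2$ in $28\hat A+L/8$ is $-\frac7{360}+\frac7{360}=0$.

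Backgrounds that are not even spin$^c$ also occur. Barden's simply connected five-manifold with $H_2=\mathbb Z_4\oplus\mathbb Z_4$ and $w_2\neq0$ [22] admits a lift of $w_2$ to $\mathbb Z_4$, but none to $\mathbb Z$. Its product with $S^5$ therefore carries a tadpole-free bundle and no spin$^c$ structure.

To summarize, the models of ref. [1] are free of anomalies for all bundles of the group (3), and their RR tadpoles can be cancelled for every $\mathbb Z_4$ structure. These statements concern smooth backgrounds of the low-energy theory, which need not solve the field equations, and the dilaton tadpole remains. Bundles twisted by charge conjugation, which would add a second component to the group (3), are not covered by this analysis.
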